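# The Exact Power of Each Type in Cons-Free Term Rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cons-free term rewriting systems may inspect their input but cannot build new data. Kop and Simonsen proved that, under unrestricted evaluation, such systems of type order $K$ characterize $\mathrm{E}^K\mathrm{TIME}$.

We determine the class characterized by every finite collection of types, product types included. Once the amount of data in the non-list sorts is fixed, this class is either $\mathrm{E}$ or
$$\mathrm{TIME}\big(\exp_2^{h-1}(O(n^{\pm1/2}\,q^n))\big),$$
where $h$, $q$ and the sign are read off from the types. The theorem of Kop and Simonsen follows by taking unions.

Each level $K\ge2$ of their hierarchy splits into an infinite strict hierarchy. For instance, second-order systems whose functional arguments are unary characterize $\mathrm{TIME}(2^{O(\sqrt n\,2^n)})$. We also prove their conjecture that cons-free systems with pairing accept only elementary sets, and find the exact class for each nesting depth of pairs.

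## 1. Introduction

A program is *cons-free* if it can take its input apart but cannot allocate data of its own. Jones [7] showed that the power of such programs is governed by their types: in a deterministic call-by-value language, each additional type order adds one exponential to the time class that can be decided.

Kop and Simonsen [9] carried this idea to higher-order term rewriting, where rules may overlap and no evaluation order is prescribed. An unevaluated term can then store the set of its possible results. Their main theorem states that cons-free systems of order $K$ characterize $\mathrm{E}^K\mathrm{TIME}$. They also showed that, with pairing, first-order systems accept every elementary set, and they conjectured that pairing gives nothing beyond this.

For non-deterministic call-by-value programs, the same authors characterized $\mathrm{ELEMENTARY}$ and recovered a hierarchy by bounding the depth of arrows in types [10]. Characterizations by type order are also known for higher-order Datalog, both for time [2] and for space [1]. These results all allow function types with arbitrarily many arguments, and so do not say what can be done with one particular type. Strict arity hierarchies are known in finite model theory [4, 5], but for cons-free rewriting we know of no exact result below the granularity of a whole type order.

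We address two questions: (i) which class is characterized when the available types are fixed, and (ii) how do product types fit in? We assign to each type a *grade* $(h,q,e)$, with $e\in\{0,1\}$. Theorem 5.5 shows that a collection of types with largest grade $(h,q,e)$, $h\ge2$, characterizes
$$\bigcup_{a\in\mathbb N}\mathrm{TIME}\big(\exp_2^{h-1}(a\cdot n^{e-1/2}q^n)\big),$$
while $h=1$ gives $\mathrm{E}$. The upper and lower bounds match for every such collection. For $K\geq 2$, both are sharper than those of [9], whose main theorem is the union of the product-free cases.

The factor $n^{-1/2}$ comes from monotonicity. A rule can observe that an argument *has* a certain result, but never that it lacks one. Consequently, the number of bits that a functional argument can store is determined by the largest antichain among its possible inputs, and not by the number of those inputs.

Several tools come from earlier work. Counting modules and the machine simulation go back to [7, 9], and the storage of a bit string in two complementary terms is from [9]. Our semantics is a finite instance of the Scott model of linear logic [3], which Terui [13] used to obtain complexity bounds for the simply typed $\lambda$-calculus. The adequacy and definability arguments follow the pattern of Plotkin [11]. The combinatorial input is a theorem of Hansel [6].

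## 2. Preliminaries

### 2.1. Computational complexity

Fix a finite alphabet $I\supseteq\{0,1\}$. A *decision problem* is a set $L\subseteq I^+$, and $\mathrm{TIME}(f)$ consists of the problems decided by a deterministic Turing machine in time $O(f(n))$. Let $\exp_2^0(y)=y$ and $\exp_2^{K+1}(y)=2^{\exp_2^K(y)}$. Then
$$\mathrm{E}^K\mathrm{TIME}=\bigcup_a\mathrm{TIME}(\exp_2^K(an)),\qquad \mathrm{E}=\mathrm{E}^1\mathrm{TIME},\qquad \mathrm{ELEMENTARY}=\bigcup_K\mathrm{E}^K\mathrm{TIME}.$$

**Definition 2.1.** A *grade* is a triple of integers $(h,q,e)$ with $h\ge1$, $q\ge2$ and $e\in\{0,1\}$. Grades are ordered lexicographically. Put
$$g_{q,e}(n)=n^{e-1/2}q^n.$$
The *bounds* of $(h,q,e)$ are the functions $2^{an}$ if $h=1$, and the functions $\exp_2^{h-1}(a\cdot g_{q,e}(n))$ if $h\ge2$, for integers $a\ge1$. The class $\mathrm{TIME}[h,q,e]$ is the union of $\mathrm{TIME}(f)$ over these bounds $f$.

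**Lemma 2.2.**

(a) Every power of a bound of a grade is dominated by another bound of that grade.

(b) If $(h,q,e)<(h',q',e')$ and $h'\ge2$, then every bound of the first grade is little-$o$ of every bound of the second, and $\mathrm{TIME}[h,q,e]\subsetneq\mathrm{TIME}[h',q',e']$.

(c) $\bigcup_{q,e}\mathrm{TIME}[h,q,e]=\bigcup_{w\ge1}\mathrm{TIME}[h,2^w,1]=\mathrm{E}^h\mathrm{TIME}$.

*Proof.* Part (a) follows from $\exp_2^j(y)^d\le\exp_2^j(dy)$ for integers $j,d\ge1$ and $y\ge1$.

For (b), if $h=h'$ then $g_{q,e}=o(g_{q',e'})$. If $h<h'$, the bounds of the first grade are at most $\exp_2^{h'-1}(O(n))$, and $n=o(g_{q',e'}(n))$. Strictness follows from (a) and the Time Hierarchy Theorem [12].

For (c), note that $g_{q,e}(n)=2^{O(n)}$ and $2^{wn}\le g_{2^w,1}(n)$. ∎

### 2.2. Applicative term rewriting systems

We use the formalism of [9], with pairing available from the start.

**Definition 2.3 (Types and terms).** *Types* are built from *sorts* $\iota$ using $\Rightarrow$ and $\times$. Sorts have order $0$, and
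$$\mathrm{ord}(\sigma\Rightarrow\tau)=\max(\mathrm{ord}(\sigma)+1,\mathrm{ord}(\tau)),\qquad \mathrm{ord}(\sigma\times\tau)=\max(\mathrm{ord}(\sigma),\mathrm{ord}(\tau)).$$
Each type has a unique form $\sigma_1\Rightarrow\dots\Rightarrow\sigma_m\Rightarrow\kappa$ with $\kappa$ a sort or a product. We call the $\sigma_i$ its *argument types* and $\kappa$ its *result type*.

*Terms* are built from typed variables and function symbols by well-typed application $s\ t$ and pairing $(s,t)$. A term is *ground* if it has no variables. The *subterms* of $a\ s_1\cdots s_m$, where the *head* $a$ is a symbol or a variable, are the term itself and the subterms of the $s_i$. The subterms of $(s,t)$ are the pair itself and the subterms of $s$ and $t$.

**Definition 2.4 (Rules and rewriting).** Function symbols are divided into *constructors* and *defined symbols*. A *pattern* is a variable, a pair of patterns, or a constructor applied to patterns so as to give a term whose type is a sort. A *data term* is a ground pattern.

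A *rule* has the form $f\ \ell_1\cdots\ell_k\to r$, where $f$ is a defined symbol, the $\ell_j$ are patterns and both sides have the same type. No variable may occur twice on the left, and all variables of $r$ must occur on the left. The relation $\to$ is the closure of the rules under substitution, application and pairing.

A finite signature with finitely many rules is an *applicative pairing term rewriting system* (APTRS). It is an *ATRS* if no product types occur. It has *order $K$* if the types of its symbols have order at most $K$.

### 2.3. Deciding problems using rewriting

The constructors always include $\mathtt{true},\mathtt{false}:\mathtt{bool}$, the letters of $I$ with sort $\mathtt{symb}$, the empty list $[\,]:\mathtt{list}$, and an infix symbol $;$ of type $\mathtt{symb}\Rightarrow\mathtt{list}\Rightarrow\mathtt{list}$. As in the simulations of [9], further constructors are allowed. We write $\overline x$ for the list encoding $x\in I^+$.

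**Definition 2.5.** An APTRS with a defined symbol $\mathtt{decide}:\mathtt{list}\Rightarrow\mathtt{bool}$ *accepts* $L$ if $\mathtt{decide}\ \overline x\to^*\mathtt{true}$ holds exactly for $x\in L$. It *decides* $L$ if, in addition, $\mathtt{decide}\ \overline x\to^*\mathtt{false}$ holds exactly for $x\notin L$. A family of systems *characterizes* the class of problems accepted by its members.

## 3. Cons-free rewriting

**Definition 3.1.** An APTRS is *cons-free* if, for every rule $\ell\to r$, each constructor-headed subterm of $r$ is a data term or a subterm of $\ell$. From now on, *system* means cons-free APTRS.

Pairing does not count as a constructor, so rules may form pairs freely.

### 3.1. Properties of cons-free rewriting

Fix a system. Let $B$ be a finite set of data terms that is closed under subterms and contains the data subterms of all right-hand sides. Write $B_\iota$ for its elements of sort $\iota$.

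**Definition 3.2.** A term is *safe* if all its constructor-headed subterms are in $B$. An *instance* of a rule is obtained by substituting data terms for the variables that occur below a constructor on the left, in such a way that the left-hand side becomes safe.

There are $|B|^{O(1)}$ instances. In each of them, the left-hand arguments are built by pairing from variables and constructor-headed elements of $B$. The right-hand side is safe by cons-freeness. The next lemma is a form of the safety lemma of [9, §3].

**Lemma 3.3.** The rules and their instances generate the same steps from a safe term, and these steps preserve safety.

*Proof.* The arguments of a redex in a safe term are safe. Hence its constructor-headed patterns are matched to elements of $B$, and the step uses an instance. The remaining variables are bound to safe terms.

A safe term of functional type is not constructor-headed. Therefore safety is preserved by substituting safe terms, and by applying or pairing them. Finally, no redex lies below a constructor, since data terms contain no defined symbols. ∎

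### 3.2. A finite model

For a finite poset $P$, let $\mathrm{Down}(P)$ be the set of its downward closed subsets, ordered by inclusion. We write ${\downarrow}$ for downward closure and $P^{\mathrm{op}}$ for the reverse order. Products of posets are ordered coordinatewise.

**Definition 3.4.** The poset $A_\sigma$ of *atoms* and the poset $D_\sigma=\mathrm{Down}(A_\sigma)$ of *values* are given by
$$A_\iota=B_\iota\ \text{ (discretely ordered)},\qquad A_{\sigma\Rightarrow\tau}=D_\sigma^{\mathrm{op}}\times A_\tau,\qquad A_{\sigma\times\tau}=D_\sigma\times D_\tau .$$
For $F\in D_{\sigma\Rightarrow\tau}$ and $X\in D_\sigma$, let $F\cdot X=\{\alpha\mid(X,\alpha)\in F\}$.

The set $F\cdot X$ is a value in $D_\tau$, and it is monotone in both $F$ and $X$. Given values $\Phi(f)$ for the defined symbols and $\eta(y)$ for the variables, we interpret safe terms as follows. A constructor-headed term $d$ has value $\{d\}$. Otherwise,
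$$[\![y]\!]=\eta(y),\qquad[\![f]\!]=\Phi(f),\qquad[\![s\ t]\!]=[\![s]\!]\cdot[\![t]\!],\qquad[\![(s,t)]\!]={\downarrow}([\![s]\!],[\![t]\!]).$$
This interpretation is monotone in $\Phi$ and $\eta$, and it commutes with substitution. The value of a left-hand argument of an instance does not depend on $\Phi$.

Let $\Phi_0(f)=\emptyset$ and
$$\Phi_{i+1}(f)={\downarrow}\big\{([\![\ell_1]\!]_\eta,\dots,[\![\ell_k]\!]_\eta,\alpha)\ \big|\ f\ \ell_1\cdots\ell_k\to r\text{ an instance},\ \eta\text{ arbitrary},\ \alpha\in[\![r]\!]^{\Phi_i}_\eta\big\}.$$
By monotonicity this sequence increases, so it reaches a fixed point $\Phi$. Values of terms refer to this $\Phi$ unless stated otherwise. If no rule for $f$ has more than $m$ left-hand arguments, the fixed point equation reads
$$[\![f]\!]\cdot X_1\cdots X_m=\bigcup\big\{[\![r]\!]_\eta\cdot X_{k+1}\cdots X_m\ \big|\ f\ \ell_1\cdots\ell_k\to r\text{ an instance},\ [\![\ell_j]\!]_\eta\subseteq X_j\text{ for all }j\le k\big\}.\tag{1}$$
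When $\ell_j$ is a variable, it suffices to consider $\eta(\ell_j)=X_j$, by monotonicity.

**Lemma 3.5.** For a safe ground term $s$ of sort $\iota$ and $d\in B_\iota$, we have $s\to^*d$ if and only if $d\in[\![s]\!]$.

*Proof.* As $\Phi$ is a fixed point, $[\![r]\!]_\eta\subseteq[\![\ell]\!]_\eta$ for every instance $\ell\to r$. By Lemma 3.3 and monotonicity, $s\to t$ therefore implies $[\![t]\!]\subseteq[\![s]\!]$. This proves the "only if" direction.

For the converse, define a relation $s\Vdash\alpha$ between safe ground terms and atoms of the same type. For a value $X$, the notation $s\Vdash X$ means that $s\Vdash\alpha$ for all $\alpha\in X$.

- At a sort, $s\Vdash d$ if $s\to^*d$.
- At $\sigma\Rightarrow\tau$, $s\Vdash(X,\alpha)$ if $s\ t\Vdash\alpha$ for every $t\Vdash X$.
- At $\sigma\times\tau$, $s\Vdash(X,Y)$ if $s\to^*(t,u)$ for some $t\Vdash X$ and $u\Vdash Y$.

Induction on types shows two closure properties. If $s\Vdash\alpha$ and $\beta\le\alpha$, then $s\Vdash\beta$. If $s\to^*s'$ and $s'\Vdash\alpha$, then $s\Vdash\alpha$. Write $\delta\Vdash\eta$ if the substitution $\delta$ satisfies $\delta(y)\Vdash\eta(y)$ for all relevant variables $y$. We make two observations.

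(A) If $f\Vdash\Phi_i(f)$ for all $f$, and $\delta\Vdash\eta$, then $r\delta\Vdash[\![r]\!]_\eta^{\Phi_i}$ for every safe $r$. This follows by induction on $r$, directly from the three clauses and downward closure.

(B) If $\ell$ is a left-hand argument of an instance and $t\Vdash[\![\ell]\!]_\eta$, then $t\to^*\ell\delta$ for some $\delta\Vdash\eta$. For a variable, take $\delta(\ell)=t$. For a constructor-headed term, use the first clause. For $\ell=(\ell',\ell'')$, the third clause gives $t\to^*(t',t'')$ with $t'\Vdash[\![\ell']\!]_\eta$ and $t''\Vdash[\![\ell'']\!]_\eta$. The two substitutions obtained by induction can be combined, because no variable is repeated.

We now show $f\Vdash\Phi_i(f)$ by induction on $i$. The case $i=0$ is trivial. Take a generator $([\![\ell_1]\!]_\eta,\dots,[\![\ell_k]\!]_\eta,\alpha)$ of $\Phi_{i+1}(f)$, and terms $t_j\Vdash[\![\ell_j]\!]_\eta$. By (B) and left-linearity, $f\ t_1\cdots t_k\to^*r\delta$ for some $\delta\Vdash\eta$. By (A), $r\delta\Vdash\alpha$, and hence $f\ t_1\cdots t_k\Vdash\alpha$, as required.

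Applying (A) at the fixed point gives $s\Vdash[\![s]\!]$, which proves the lemma. ∎

### 3.3. Grading the types

In a computation from $\mathtt{decide}\ \overline x$, only the number of available lists grows with $|x|$. Every other sort has a bounded supply of data terms. We record this supply along with the types.

**Definition 3.6.** A *frame* $\Theta=(\mathcal T,b)$ consists of:

- a finite set $\mathcal T$ of types, closed under subexpressions and containing $\mathtt{list}$, $\mathtt{bool}$ and $\mathtt{symb}$;
- an integer $b_\iota\ge1$ for each sort $\iota\ne\mathtt{list}$ in $\mathcal T$, with $b_{\mathtt{bool}}\ge2$ and $b_{\mathtt{symb}}\ge|I|$.

A system is *over* $\Theta$ if it meets two conditions. First, the argument and result types of its defined symbols lie in $\mathcal T$. Second, for each sort $\iota\neq\mathtt{list}$ in $\mathcal T$, at most $b_\iota$ data terms of sort $\iota$ occur among $\mathtt{true}$, $\mathtt{false}$, the letters of $I$ and the subterms of right-hand sides.

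Every system is over some frame. When working with a frame, we always arrange that $|B_\iota|=b_\iota$ for these sorts, and we write $N=|B_{\mathtt{list}}|$.

The *components* of $\sigma=\sigma_1\Rightarrow\dots\Rightarrow\sigma_m\Rightarrow\kappa$ are $\sigma_1,\dots,\sigma_m$, together with $\tau_1$ and $\tau_2$ if $\kappa=\tau_1\times\tau_2$. They are counted with multiplicity. Unfolding Definition 3.4 gives
$$A_\sigma=D_{\sigma_1}^{\mathrm{op}}\times\dots\times D_{\sigma_m}^{\mathrm{op}}\times A_\kappa,\qquad\text{where }A_\kappa=B_\kappa\text{ or }A_\kappa=D_{\tau_1}\times D_{\tau_2}.\tag{2}$$

**Definition 3.7.** The *height* $h(\sigma)$ is $0$ if $\mathtt{list}$ does not occur in $\sigma$. Otherwise it is one more than the largest height of a component, with $\max\emptyset=0$. A type $\sigma\in\mathcal T$ of height $h\ge1$ has a grade $(h,q,e)$, defined as follows.

- If $h=1$, then $\sigma=\sigma_1\Rightarrow\dots\Rightarrow\sigma_m\Rightarrow\mathtt{list}$ with all $\sigma_i$ of height $0$. Put $Q_\sigma=\mathrm{Down}(\prod_iD_{\sigma_i}^{\mathrm{op}})$, which is independent of $N$. Let $q=|Q_\sigma|$ and $e=0$.
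- If $h=2$, then $q$ is the product of the numbers $|Q_\rho|$ over the components $\rho$ of height $1$. Let $e=1$ if the result type is $\mathtt{list}$, and $e=0$ otherwise.
- If $h\ge3$, then $q$ and $e$ are taken from a component of largest grade. This component has height $h-1$.

The *grade of a frame* is the largest grade of one of its types.

**Example 3.8.** The type $\mathtt{list}$ has grade $(1,2,0)$. The types $\mathtt{list}\Rightarrow\mathtt{bool}$, $\mathtt{list}\Rightarrow\mathtt{list}$ and $\mathtt{list}\times\mathtt{list}$ have grades $(2,2,0)$, $(2,2,1)$ and $(2,4,0)$. If $b_{\mathtt{bool}}=2$, then $D_{\mathtt{bool}}^{\mathrm{op}}$ has six downward closed subsets, so $(\mathtt{bool}\Rightarrow\mathtt{list})\Rightarrow\mathtt{bool}$ has grade $(2,6,0)$.

If $\sigma$ has height $1$, then $A_\sigma$ is a disjoint union of $N$ copies of a fixed poset, and $D_\sigma\cong Q_\sigma^N$. For height $2$ we use Hansel's theorem [6]: *the Boolean cube $\{0,1\}^j$ has at most $3^{\binom{j}{\lfloor j/2\rfloor}}$ downward closed subsets.*

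**Lemma 3.9.** Let $\sigma\in\mathcal T$ have grade $(2,q,e)$. Then:

(a) $A_\sigma$ contains an antichain of size at least $g_{q,e}(N)/(7q)$, which can be listed in time $2^{O(N)}$;

(b) $\log_2|D_\sigma|=O(g_{q,e}(N))$.

The implied constants depend only on the frame.

*Proof.* By (2), $A_\sigma\cong Q^N\times P\times Z$. Here $Q$ is the product of the posets $Q_\rho$ or $Q_\rho^{\mathrm{op}}$ for the components $\rho$ of height $1$, so $|Q|=q$. The poset $P$ is non-empty and independent of $N$, and $Z$ is discrete with $N^e$ elements.

(a) Give each element of $Q$ a rank, namely the number of elements strictly below it. Give each point of $Q^N$ the sum of the ranks of its coordinates. Points of equal rank are incomparable.

The rank of a uniformly random point has variance at most $q^2N$. By Chebyshev's inequality, at least three quarters of the points have rank within $2q\sqrt N$ of the mean. That interval contains at most $5q\sqrt N$ integers, so some rank is taken by at least $q^N/(7q\sqrt N)$ points. Take the product of this set with one element of $P$ and all of $Z$. A largest rank class can be found by exhaustive search.

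(b) Weakening an order can only increase the number of downward closed sets. Hence
$$\log_2|D_\sigma|\le|P|\,N^e\log_2|\mathrm{Down}(Q^N)|.$$
The poset $Q$ contains two elements $u<v$. Discard all its other strict relations. Then $Q^N$ becomes a disjoint union of Boolean cubes, with $\binom Nj(q-2)^{N-j}$ cubes of dimension $j$ (where $0^0=1$). Hansel's theorem and the estimate $\binom j{\lfloor j/2\rfloor}\le2^j/\sqrt{j+1}$ give
$$\log_2|\mathrm{Down}(Q^N)|\le(\log_23)\sum_{j=0}^N\binom Nj\frac{(q-2)^{N-j}\,2^j}{\sqrt{j+1}}=(\log_23)\,q^N\,\mathbb E\big[(J+1)^{-1/2}\big],$$
where $J$ is binomially distributed with parameters $N$ and $2/q$. The identity $\binom Nj/(j+1)=\binom{N+1}{j+1}/(N+1)$ yields $\mathbb E[(J+1)^{-1}]\le q/(2(N+1))$. By Jensen's inequality, $\mathbb E[(J+1)^{-1/2}]=O(N^{-1/2})$. ∎

## 4. Simulating Turing machines

In this section we show that a frame can decide every problem in the class given by its grade. Fix a frame $\Theta$ and an integer $c\geq 0$, to be chosen at the end. To the constructors of §2.3 we add nullary ones, so that each sort $\iota\ne\mathtt{list}$ in $\mathcal T$ has exactly $b_\iota$ constructors. We also add constants $\star_1,\dots,\star_c:\mathtt{list}$. For an input $x$ of length $n\ge1$, let $B$ consist of the nullary constructors and the suffixes of $\overline x$. Thus $N=n+1+c$.

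All defined symbols below have their argument and result types in $\mathcal T$, and only nullary constructors occur in right-hand sides. The resulting system is therefore cons-free and over $\Theta$. We compute its values using (1).

Each new symbol receives the input list $cs$ as an extra argument and passes it on unchanged. We omit this argument, and always assume that its value is $\{\overline x\}$. We also allow values to stand in argument positions when describing the value of a term.

A term of sort $\mathtt{bool}$ *succeeds* if its value contains $\mathtt{true}$. It *decides* a statement if its value is $\{\mathtt{true}\}$ when the statement holds and $\{\mathtt{false}\}$ otherwise. For each type in $\mathcal T$ we introduce a defined symbol $\bot$ without rules, and the rules
$$y\sqcup z\to y,\qquad y\sqcup z\to z,\qquad\mathtt{if}\ \mathtt{true}\ y\ z\to y,\qquad\mathtt{if}\ \mathtt{false}\ y\ z\to z.$$
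Then $\bot$ has value $\emptyset$, and $\sqcup$ computes unions. We abbreviate $\mathtt{if}\ s\ t\ \bot$ to $\mathtt{when}\ s\ t$. This term has the value of $t$ if $s$ succeeds, and value $\emptyset$ otherwise. For $t:\mathtt{bool}$ we also write it as $s\mathbin{\&}t$. Using $\mathtt{if}$, we can decide any Boolean combination of statements that are already decided by terms.

### 4.1. Counting

We use a semantic version of the counting modules of [7, 9].

**Definition 4.1.** A *counting module* of *range* $M=M(n)\ge1$ consists of a sequence of types from $\mathcal T$, sequences $[0],\dots,[M-1]$ of values of these types for each input, and symbols $\mathtt{seed}$, $\mathtt{pred}$ and $\mathtt{zero}$ such that:

- $\mathtt{seed}$ has value $[M-1]$;
- $\mathtt{pred}\ [i]$ has value $[i-1]$ whenever $i>0$;
- $\mathtt{zero}\ [i]$ decides whether $i=0$.

A number is passed as several separate arguments, not as a pair. Accordingly, $\mathtt{seed}$ and $\mathtt{pred}$ stand for one symbol per coordinate. We denote the whole sequence by a single letter, and read operations on it coordinatewise.

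**Example 4.2.** The *linear module* has range $n+1$. Here $[i]$ is the singleton containing the suffix of length $i$, and the rules are
$$\mathtt{seed}\to cs,\qquad\mathtt{pred}\ (a;y)\to y,\qquad\mathtt{zero}\ [\,]\to\mathtt{true},\qquad\mathtt{zero}\ (a;y)\to\mathtt{false}.$$

**Lemma 4.3.** Given modules of ranges $M$ and $M'$, there is a module of range $MM'$.

*Proof.* Represent $iM'+j$ by concatenating $[i]$ and $[j]$, and concatenate the seeds. On arguments $z,z'$, the zero test is $\mathtt{if}\ (\mathtt{zero}\ z)\ (\mathtt{zero}\ z')\ \mathtt{false}$. The two parts of the predecessor are $\mathtt{if}\ (\mathtt{zero}\ z')\ (\mathtt{pred}\ z)\ z$ and $\mathtt{if}\ (\mathtt{zero}\ z')\ \mathtt{seed}\ (\mathtt{pred}\ z')$. ∎

Equality of numbers, possibly from different modules, is decided by
$$\mathtt{eq}\ z\ z'\to\mathtt{if}\ (\mathtt{zero}\ z)\ (\mathtt{zero}\ z')\ \big(\mathtt{if}\ (\mathtt{zero}\ z')\ \mathtt{false}\ (\mathtt{eq}\ (\mathtt{pred}\ z)\ (\mathtt{pred}\ z'))\big).$$

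We can also loop over a module. Let $s$ be a term containing a number variable $z$. Introduce fresh symbols, which take the other variables of $s$ as further arguments, with the rules
$$\mathtt{join}\ z\to s\sqcup\mathtt{if}\ (\mathtt{zero}\ z)\ \bot\ (\mathtt{join}\ (\mathtt{pred}\ z)),\qquad\mathtt{all}\ z\to s\mathbin{\&}\mathtt{if}\ (\mathtt{zero}\ z)\ \mathtt{true}\ (\mathtt{all}\ (\mathtt{pred}\ z)).$$
The second rule is used only when $s:\mathtt{bool}$. Write $\bigsqcup_zs$ for $\mathtt{join}\ \mathtt{seed}$, and $\forall z.\,s$ for $\mathtt{all}\ \mathtt{seed}$. By induction on the number, the value of $\bigsqcup_zs$ is the union of the values of $s$ at $z=[0],\dots,[M-1]$. Likewise, $\forall z.\,s$ succeeds exactly when $s$ succeeds at all these arguments.

### 4.2. Core simulation

We extend the simulation of [7, 9] to machines that also receive numbers as inputs. Index calculations can then be delegated to Turing machines.

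**Definition 4.4.** Consider a relation $R(x,i_1,\dots,i_r)$, where each $i_l$ ranges over some counting module. It is *feasible* if it can be decided in time polynomial in $n$ and in the ranges of finitely many counting modules, including those of its arguments.

**Lemma 4.5.** For each feasible relation $R$ there is a symbol $\mathtt R$ such that $\mathtt R\ [i_1]\cdots[i_r]$ decides $R(x,i_1,\dots,i_r)$.

*Proof.* Take a one-tape machine for $R$ with the following input convention. Cell $p\ge0$ initially holds letter $p+1$ of $x$, or a blank if there is no such letter. It also holds $r$ marker bits, of which the $l$-th is set exactly when $p=i_l$. The machine starts at cell $0$, never moves to the left of it, and eventually stays there in an accepting or rejecting state. These conventions cost only polynomial overhead. By Example 4.2 and Lemma 4.3, there is a module whose largest number $t_{\max}$ is at least the running time.

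Attach the state to the content of the scanned cell. Let $\Gamma$ be the resulting finite set of cell contents, and let $\square$ be the content of an unscanned, unmarked blank cell. Regard all negative cells as containing $\square$. One machine step is then described by a local rule $\Delta:\Gamma^3\to\Gamma$. Let $H(t,p)$ be the content of cell $p-t$ at time $t$. Then $H(t,p)=\square$ for $p<0$, and
$$H(t+1,p)=\Delta\big(H(t,p-2),H(t,p-1),H(t,p)\big).$$

For each $\gamma\in\Gamma$ we define a symbol $\mathtt{cell}_\gamma$ that decides whether $H(t,p)=\gamma$, for $0\le t,p\le t_{\max}$. To read the input, use the following rules for all letters $a,a'\in I$, where $\beta$ is $\mathtt{true}$ if $a=a'$ and $\mathtt{false}$ otherwise:
$$\mathtt{at}_a\ [\,]\ p\to\mathtt{false},\qquad\mathtt{at}_a\ (a';y)\ p\to\mathtt{if}\ (\mathtt{zero}\ p)\ \beta\ (\mathtt{at}_a\ y\ (\mathtt{pred}\ p)).$$
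The statement $H(0,p)=\gamma$ is decided by a Boolean combination $s_0$ of the terms $\mathtt{at}_a\ cs\ p$, $\mathtt{eq}\ p\ z_l$ and $\mathtt{zero}\ p$. Put
$$\mathtt{cell}_\gamma\ \vec z\ t\ p\to\mathtt{if}\ (\mathtt{zero}\ t)\ s_0\ \big(\mathtt{if}\ (\mathtt{zero}\ p)\ s_1\ (\mathtt{if}\ (\mathtt{zero}\ (\mathtt{pred}\ p))\ s_2\ s_3)\big).$$
Here $s_1$, $s_2$ and $s_3$ express the recurrence in the cases $p=0$, $p=1$ and $p\ge2$. They are Boolean combinations of calls $\mathtt{cell}_{\gamma'}\ \vec z\ (\mathtt{pred}\ t)\ p'$, where $p'$ is $p$, $\mathtt{pred}\ p$ or $\mathtt{pred}\ (\mathtt{pred}\ p)$, and negative positions are replaced by $\square$. Correctness follows from (1) by induction on $t$.

Finally, $H(t_{\max},t_{\max})$ is the final content of cell $0$. So $\mathtt R\ \vec z$ is the disjunction of the terms $\mathtt{cell}_\gamma\ \vec z\ \mathtt{seed}\ \mathtt{seed}$ over the accepting $\gamma$. ∎

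We write $\langle\varphi\rangle$ for a term deciding a feasible statement $\varphi$. The machine may be assumed to know the range of any module, since we can pass it $\mathtt{seed}$ as an additional argument.

Lemma 4.5 also lets us *restrict* a module. If its range is $M$, if $1\le m\le M$, and if the relation $z=m-1$ is feasible, then replacing the seed by $\bigsqcup_z\mathtt{when}\ \langle z=m-1\rangle\ z$ gives a module of range $m$.

### 4.3. Counting higher

To count as high as a type permits, we need to write and read the atoms of a large antichain.

**Definition 4.6.** Let $\sigma\in\mathcal T$, and let $(X_u)_{u<M}$ be a family in $D_\sigma$ indexed by a counting module. The family is *definable* if there are symbols $\mathtt{val}$ and $\mathtt{sub}$ such that, for all $u<M$ and $Y\in D_\sigma$:

- $\mathtt{val}\ [u]$ has value $X_u$;
- $\mathtt{sub}\ [u]\ Y$ succeeds if and only if $X_u\subseteq Y$.

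A family of atoms $(\alpha_u)$ is definable if $({\downarrow}\alpha_u)$ is. In that case $\mathtt{sub}\ [u]\ Y$ succeeds exactly when $\alpha_u\in Y$.

**Lemma 4.7.** A definable antichain $(\alpha_j)_{j<m}$ yields a counting module of range $2^m$.

*Proof.* Represent $i<2^m$ by the two values
$$Y_i=\bigcup\{{\downarrow}\alpha_j\mid\text{bit }j\text{ of }i\text{ is }1\},\qquad Z_i=\bigcup\{{\downarrow}\alpha_j\mid\text{bit }j\text{ of }i\text{ is }0\},$$
where bit $0$ is the least significant. Since the $\alpha_j$ form an antichain, $\alpha_j\in Y_i$ exactly when bit $j$ is $1$, and $\alpha_j\in Z_i$ exactly when it is $0$. For arguments $y,z$ representing $i$, put
$$\mathit{flip}=\forall j'.\ \mathtt{if}\ \langle j'<j\rangle\ (\mathtt{sub}\ j'\ z)\ \mathtt{true},\qquad\mathit{keep}=\bigsqcup\nolimits_{j'}\big(\langle j'<j\rangle\mathbin{\&}\mathtt{sub}\ j'\ y\big).$$
The term $\mathit{flip}$ succeeds exactly when all bits below $j$ are $0$, and $\mathit{keep}$ succeeds exactly in the opposite case. Subtracting $1$ from a positive number changes bit $j$ precisely in the first case. The required rules are therefore
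$$\begin{aligned}
\mathtt{seed}^1&\to\textstyle\bigsqcup_j\mathtt{val}\ j,\qquad\qquad\mathtt{seed}^2\to\bot,\\
\mathtt{zero}\ y\ z&\to\big(\mathtt{when}\ (\forall j.\,\mathtt{sub}\ j\ z)\ \mathtt{true}\big)\sqcup\big(\mathtt{when}\ (\textstyle\bigsqcup_j\mathtt{sub}\ j\ y)\ \mathtt{false}\big),\\
\mathtt{pred}^1\ y\ z&\to\textstyle\bigsqcup_j\mathtt{when}\ \big((\mathtt{sub}\ j\ z\mathbin{\&}\mathit{flip})\sqcup(\mathtt{sub}\ j\ y\mathbin{\&}\mathit{keep})\big)\ (\mathtt{val}\ j),\\
\mathtt{pred}^2\ y\ z&\to\textstyle\bigsqcup_j\mathtt{when}\ \big((\mathtt{sub}\ j\ y\mathbin{\&}\mathit{flip})\sqcup(\mathtt{sub}\ j\ z\mathbin{\&}\mathit{keep})\big)\ (\mathtt{val}\ j).\qquad ∎
\end{aligned}$$

**Lemma 4.8.** The following hold whenever the types involved lie in $\mathcal T$.

(a) For each sort $\iota$, an enumeration of $B_\iota$ is definable.

(b) The constant family $\emptyset$ is definable. If $(X_j)_j$ is definable and $R$ is feasible, then $\big(\bigcup\{X_j\mid R(x,u,j)\}\big)_u$ is definable.

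(c) If $(X_u)$ in $D_\sigma$ and $(Y_u)$ in $D_\tau$ are definable over the same module, then so are the atoms $(X_u,Y_u)$ of $\sigma\times\tau$.

(d) If $(X_u)$ in $D_\sigma$ and $(\alpha_u)$ in $A_\tau$ are definable over the same module, then so are the atoms $(X_u,\alpha_u)$ of $\sigma\Rightarrow\tau$.

*Proof.* (a) A module of range $|B_\iota|$ is obtained by restricting a power of the linear module. For $\iota\ne\mathtt{list}$, number the constants in any fixed way. For $\mathtt{list}$, number the suffixes by their length, and give $\star_l$ the number $n+l$. For each constant $d\ne[\,]$ of sort $\iota$, with number $j_d$, use the rules
$$\mathtt{val}\ u\to\mathtt{when}\ \langle u=j_d\rangle\ d,\qquad\mathtt{sub}\ u\ d\to\langle u=j_d\rangle.$$
For $\mathtt{list}$, add the following rules, where $z$ ranges over the linear module:
$$\mathtt{val}\ u\to\textstyle\bigsqcup_z\mathtt{when}\ (\mathtt{eq}\ u\ z)\ z,\qquad\mathtt{sub}\ u\ y\to\bigsqcup_z(\mathtt{eq}\ u\ z\mathbin{\&}\mathtt{len}\ z\ y),$$
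$$\mathtt{len}\ [\,]\ [\,]\to\mathtt{true},\qquad\mathtt{len}\ (a;y)\ (a';y')\to\mathtt{len}\ y\ y'.$$
For a suffix $d$, the term $\mathtt{len}\ \{d\}\ Y$ succeeds exactly when $Y$ contains a suffix of the same length, that is, when $d\in Y$.

In the remaining parts, primed symbols belong to the given families.

(b) For the constant family, use $\mathtt{val}\ u\to\bot$ and $\mathtt{sub}\ u\ y\to\mathtt{true}$. For the unions, use
$$\mathtt{val}\ u\to\textstyle\bigsqcup_j\mathtt{when}\ (\mathtt R\ u\ j)\ (\mathtt{val}'\ j),\qquad\mathtt{sub}\ u\ y\to\forall j.\ \mathtt{if}\ (\mathtt R\ u\ j)\ (\mathtt{sub}'\ j\ y)\ \mathtt{true}.$$

(c) Use
$$\mathtt{val}\ u\to(\mathtt{val}'\ u,\ \mathtt{val}''\ u),\qquad\mathtt{sub}\ u\ (y,z)\to\mathtt{sub}'\ u\ y\mathbin{\&}\mathtt{sub}''\ u\ z.$$
By (1), $\mathtt{sub}\ [u]\ W$ succeeds exactly when some $(Y,Z)\in W$ has $X_u\subseteq Y$ and $Y_u\subseteq Z$. Since $W$ is downward closed, this means $(X_u,Y_u)\in W$.

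(d) Use
$$\mathtt{val}\ u\ y\to\mathtt{when}\ (\mathtt{sub}'\ u\ y)\ (\mathtt{val}''\ u),\qquad\mathtt{sub}\ u\ F\to\mathtt{sub}''\ u\ (F\ (\mathtt{val}'\ u)).$$
The value of $\mathtt{val}\ [u]$ is $\{(Y,\alpha)\mid X_u\subseteq Y,\ \alpha\le\alpha_u\}={\downarrow}(X_u,\alpha_u)$. The term $\mathtt{sub}\ [u]\ F$ succeeds exactly when $\alpha_u\in F\cdot X_u$, that is, when $(X_u,\alpha_u)\in F$. ∎

By (c) and (d), a family of atoms is definable as soon as each of its coordinates in (2) is a definable family. By (b), a coordinate is definable if it is generated by a feasible selection from a definable family of atoms. We call this combination of steps *assembly*.

The set $B_{\mathtt{list}}$ is an antichain. Lemmas 4.7 and 4.8(a) therefore give a module of range $2^N$. In particular, every relation on module numbers that is decidable in time $2^{O(n)}$ is feasible.

**Lemma 4.9.** Let $\sigma\in\mathcal T$ have grade $(h,q,e)$ with $h\ge2$. There are $\varepsilon>0$ and $c_0$, depending only on $\Theta$, such that for every $c\ge c_0$ the poset $A_\sigma$ has a definable antichain of size at least $\exp_2^{h-2}(\varepsilon\,g_{q,e}(N))$.

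*Proof.* We first show, by induction on types, that an enumeration of $A_\rho$ is definable for every $\rho\in\mathcal T$ of height at most $1$. For sorts this is Lemma 4.8(a). In general, $A_\rho$ has $O(N)$ elements and can be listed in polynomial time. Index this list by a restricted power of the linear module. The components of $\rho$ have height $0$, so enumerations of their atoms are definable by induction. The coordinates of the $u$-th atom can be computed from $u$ in polynomial time, so assembly applies.

We now use induction on $h$.

*Case $h=2$.* Take the antichain of Lemma 3.9(a). It can be listed in time $2^{O(n)}$, so we can index it by a restricted power of the module of range $2^N$. All components of $\sigma$ have height at most $1$, so enumerations of their atoms are definable. Whether the $j$-th atom of a component belongs to the corresponding coordinate of the $u$-th element of the antichain is decidable in time $2^{O(n)}$. The same holds for the last coordinate if the result type is a sort. Assembly now shows that the antichain is definable, and we may take $\varepsilon=1/(7q)$.

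*Case $h\ge3$.* Choose a component $\rho$ of grade $(h-1,q,e)$. By induction, $A_\rho$ has a definable antichain $(\alpha_j)_{j<m}$ with $m\ge\exp_2^{h-3}(\varepsilon g_{q,e}(N))$. Lemma 4.7 and restriction give a module of range $2^{\lfloor m/2\rfloor}$. For $u$ in this range, let $u_l$ be bit $l$ of $u$, and put
$$X_u=\bigcup_{l<\lfloor m/2\rfloor}{\downarrow}\alpha_{2l+u_l}.$$
This family is definable by Lemma 4.8(b). If $u$ and $u'$ differ in bit $l$, then $\alpha_{2l+u_l}$ belongs to $X_u$ but not to $X_{u'}$, and symmetrically. So the $X_u$ are pairwise incomparable.

Form atoms of $\sigma$ by placing $X_u$ in the coordinate of $\rho$ and $\emptyset$ in the coordinates of all other components. If the result type is a sort, use its element number $0$ as the last coordinate. These atoms form an antichain, which is definable by assembly. For sufficiently large $N$, its size satisfies
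$$2^{\lfloor m/2\rfloor}\ge\exp_2^{h-2}\big(\varepsilon g_{q,e}(N)/4\big).$$
Since $N>c$, it suffices to increase $c_0$. ∎

**Theorem 4.10.** If $\Theta$ has grade $(h,q,e)$, then every $L\in\mathrm{TIME}[h,q,e]$ is decided by a system over $\Theta$.

*Proof.* It suffices to show that the relation $x\in L$ is feasible. Lemma 4.5 then gives a term deciding it, which we take as the right-hand side for $\mathtt{decide}\ cs$. Lemma 3.5 turns its value into the required reductions.

If $h=1$, the module of range $2^N$ suffices. Let $h\ge2$, and let $L\in\mathrm{TIME}(\exp_2^{h-1}(a\,g_{q,e}(n)))$. For $c\ge c_0$, Lemmas 4.9 and 4.7 give a module of range at least $\exp_2^{h-1}(\varepsilon g_{q,e}(N))$. Since $1\le N/n\le c+2$, we have
$$g_{q,e}(N)\ge\frac{q^{c+1}}{\sqrt{c+2}}\;g_{q,e}(n).$$
As $\varepsilon$ does not depend on $c$, we can choose $c\ge c_0$ with $\varepsilon q^{c+1}/\sqrt{c+2}\ge a$. The running time for $L$ is then at most linear in the range of the module. ∎

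## 5. Finding normal forms

For the converse, we compute the model of §3.2. We begin by bounding its size.

**Lemma 5.1.** If $\sigma\in\mathcal T$ has height $0$, then $|D_\sigma|$ is independent of $N$. Otherwise $|D_\sigma|\le f(N)$ for some bound $f$ of the grade of $\sigma$.

*Proof.* Height $0$ is immediate. At height $1$ we have $|D_\sigma|=|Q_\sigma|^N$, and height $2$ is Lemma 3.9(b).

Let $\sigma$ have grade $(h,q,e)$ with $h\ge3$. Each component $\rho$ has height $0$, or has grade at most $(h-1,q,e)$. By induction and Lemma 2.2(b), $|D_\rho|\le\exp_2^{h-2}(a\,g_{q,e}(N))$ for some $a$. By (2) and Lemma 2.2(a),
$$|A_\sigma|\le O(N)\cdot\prod_\rho|D_\rho|\le\exp_2^{h-2}(a'g_{q,e}(N))$$
for some $a'$. Finally, $|D_\sigma|\le2^{|A_\sigma|}$. ∎

Fix a system over a frame $\Theta$.

**Algorithm 5.2.** *Input:* $x\in I^+$ of length $n$. *Output:* the data terms to which $\mathtt{decide}\ \overline x$ reduces.

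1. Let $B$ consist of $\mathtt{true}$, $\mathtt{false}$, the letters of $I$, and all data subterms of $\overline x$ and of the right-hand sides. Add unused constants until $|B_\iota|=b_\iota$ for each sort $\iota\ne\mathtt{list}$ in $\mathcal T$.
2. List $A_\sigma$ and $D_\sigma$ for all $\sigma\in\mathcal T$, and list the instances of the rules.
3. Compute $\Phi_0,\Phi_1,\dots$ until the fixed point $\Phi$ is reached.
4. Return $\Phi(\mathtt{decide})\cdot\{\overline x\}$.

The algorithm is correct by Lemmas 3.3 and 3.5.

**Lemma 5.3.** Algorithm 5.2 runs in time polynomial in $W=\max_{\sigma\in\mathcal T}|D_\sigma|$.

*Proof.* We have $W\ge2^N$ and $|B|=O(N)$. For $\sigma\in\mathcal T$, also $|A_\sigma|\le|D_\sigma|\le W$, since distinct atoms have distinct downward closures. Represent values by bit vectors indexed by atoms, and process the types of $\mathcal T$ in order of size. Each $D_\sigma$ is listed in time $W^{O(1)}$ by closing $\{\emptyset\}$ under the operations $X\mapsto X\cup{\downarrow}\alpha$.

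Call a type *small* if its argument and result types lie in $\mathcal T$. By (2), a small type has $W^{O(1)}$ atoms. The types of the defined symbols are small, and hence so are the types of the right-hand sides. The variables of an instance have types in $\mathcal T$, because they are arguments or parts of paired arguments on the left. The proper subterms of a right-hand side that are not below a constructor also have types in $\mathcal T$, and all partial applications have small types.

Thus each of the $|B|^{O(1)}$ instances has $W^{O(1)}$ environments, and each evaluation takes time $W^{O(1)}$. Every round except the last adds an atom to some $\Phi_i(f)$, so there are $W^{O(1)}$ rounds. ∎

**Theorem 5.4.** If $\Theta$ has grade $(h,q,e)$, then every problem accepted by a system over $\Theta$ is in $\mathrm{TIME}[h,q,e]$.

*Proof.* In Algorithm 5.2 we have $n+1\le N\le n+O(1)$, so $g_{q,e}(N)=O(g_{q,e}(n))$. By Lemmas 5.1 and 2.2(b), $W\le f(n)$ for some bound $f$ of $(h,q,e)$. Now apply Lemmas 5.3 and 2.2(a). ∎

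### 5.1. Characterization result

Theorems 4.10 and 5.4 together give our main result.

**Theorem 5.5.** Let $\Theta$ be a frame of grade $(h,q,e)$. For every decision problem $L$, the following are equivalent:

1. $L\in\mathrm{TIME}[h,q,e]$;
2. $L$ is accepted by a cons-free APTRS over $\Theta$;
3. $L$ is decided by a cons-free APTRS over $\Theta$.

In particular, the expressive powers of any two frames are comparable. By Lemma 2.2(b), two frames have the same power exactly when their grades are equal or both have $h=1$.

We now specialize to systems without pairs. An ATRS has *width $w$* if every subexpression of an argument type of a defined symbol takes at most $w$ arguments. The defined symbols themselves may still take any number of arguments.

**Corollary 5.6.** For $K\ge2$ and $w\ge1$, cons-free ATRSs of order $K$ and width $w$ characterize
$$\mathrm{TIME}[K,2^w,1]=\bigcup_a\mathrm{TIME}\big(\exp_2^{K-1}(a\sqrt n\,2^{wn})\big).$$
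These classes increase strictly with $w$, and their union is $\mathrm{E}^K\mathrm{TIME}$.

*Proof.* Such a system is over a frame whose types are product-free, have order at most $K-1$, and take at most $w$ arguments. By induction, a product-free type $\sigma$ satisfies $h(\sigma)\le\mathrm{ord}(\sigma)+1$. If equality holds, it also holds for each component of height $h(\sigma)-1$. Hence a type of height $K$ in the frame inherits its $q$ from a type of height $2$ and order $1$. The components of that type are at most $w$ sorts, so $q\le2^w$. The frame therefore has grade at most $(K,2^w,1)$.

Conversely, let $\theta_2=\mathtt{list}\Rightarrow\dots\Rightarrow\mathtt{list}$ with $w$ arguments, and let $\theta_{j+1}=\theta_j\Rightarrow\mathtt{bool}$. A frame consisting of the subexpressions of $\theta_K$ and the three basic sorts has grade $(K,2^w,1)$. Over this frame, the construction of §4 uses no pairs and has order $K$ and width $w$.

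Both inclusions now follow from Theorem 5.5, and the last sentence of the statement is Lemma 2.2. ∎

A first-order ATRS is over a frame consisting of sorts, and such frames characterize $\mathrm{E}$. Together with Corollary 5.6, this recovers the main theorem of [9]. It also shows that, for $K\ge2$, no fixed width suffices for that theorem.

## 6. Pairing

Type order ceases to control expressive power once pairs are admitted [9, §6]. Height continues to do so, and gives an extension of the main theorem of [9] to all cons-free APTRSs.

**Corollary 6.1.** For $K\ge1$, the cons-free APTRSs whose defined symbols have argument and result types of height at most $K$ characterize $\mathrm{E}^K\mathrm{TIME}$.

*Proof.* Passing to a subexpression does not increase height. Each such system is therefore over a frame whose grade has $h\le K$, and Theorem 5.4 and Lemma 2.2(c) give the upper bound. The lower bound is attained by the frame of basic sorts if $K=1$, and by the frames in the proof of Corollary 5.6 if $K\ge2$. ∎

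The *pairing depth* of a type of order $0$ is the nesting depth of $\times$ in it, so sorts have depth $0$.

**Corollary 6.2.** For $d\ge1$, the cons-free APTRSs whose defined symbols have argument and result types of order $0$ and pairing depth at most $d$ characterize
$$\mathrm{TIME}[d+1,4,0]=\bigcup_a\mathrm{TIME}\big(\exp_2^{d}(a\cdot4^n/\sqrt n)\big).$$
The class of all cons-free APTRSs characterizes $\mathrm{ELEMENTARY}$, and so does its first-order fragment.

*Proof.* A type of pairing depth at most $d$ has height at most $d+1$. If its height is $d+1$, it inherits $q$ and $e$ from a product of two sorts, so $q\le4$ and $e=0$. The grade $(d+1,4,0)$ is attained by $\pi_d$, where $\pi_1=\mathtt{list}\times\mathtt{list}$ and $\pi_{j+1}=\pi_j\times\mathtt{bool}$. The first claim follows from Theorem 5.5.

The union of these classes over $d$ is $\mathrm{ELEMENTARY}$. Conversely, every system is over some frame, so by Theorem 5.4 it accepts an elementary set. ∎

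The elementary lower bound is due to [9], and the elementary upper bound is the statement conjectured there. Its call-by-value counterpart was proved in [10].

## 7. Conclusions

The expressive power of cons-free rewriting under unrestricted evaluation is determined by the grade of the available types. Figure 1 lists some instances of Theorem 5.5. Each row describes the frame consisting of the subexpressions of the given type and the basic sorts.

| Type | Grade | Class characterized |
|---|---|---|
| $\mathtt{list}$ | $(1,2,0)$ | $\mathrm{TIME}(2^{O(n)})$, as in [9] |
| $\mathtt{list}\Rightarrow\mathtt{bool}$ | $(2,2,0)$ | $\mathrm{TIME}(2^{O(2^n/\sqrt n)})$ |
| $\mathtt{list}\Rightarrow\mathtt{list}$ | $(2,2,1)$ | $\mathrm{TIME}(2^{O(\sqrt n\,2^n)})$ |
| $\mathtt{list}\times\mathtt{list}$ or $\mathtt{list}\Rightarrow\mathtt{list}\Rightarrow\mathtt{bool}$ | $(2,4,0)$ | $\mathrm{TIME}(2^{O(4^n/\sqrt n)})$ |
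| $(\mathtt{bool}\Rightarrow\mathtt{list})\Rightarrow\mathtt{bool}$, with $b_{\mathtt{bool}}=2$ | $(2,6,0)$ | $\mathrm{TIME}(2^{O(6^n/\sqrt n)})$ |
| $(\mathtt{list}\Rightarrow\mathtt{bool})\Rightarrow\mathtt{bool}$ | $(3,2,0)$ | $\mathrm{TIME}(2^{2^{O(2^n/\sqrt n)}})$ |

*Figure 1. The power of some types. Each class is strictly contained in the next.*

### 7.1. Future work

Frames do not bound the number of arguments of a defined symbol, so they cannot separate classes within $\mathrm{E}$. Bounding this number may give a finer hierarchy there. It would also be interesting to have a classification by individual types for restricted forms of recursion, where space classes are expected [1, 7], and for the restricted non-deterministic call-by-value programs of [8, 10].
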